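\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\aut[1]{[#1]_{\mathbb{T}^2}}
\newcommand\Hy{\mathbb{H}^2}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\OO{\mathcal{O}}
\newcommand\G{\mathcal{G}}
\newcommand\wS{\widehat\Sigma}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques}{Question}

\title{Genus one Birkhoff sections from support lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dehornoy's theorem that the geodesic flow of a hyperbolic sphere with three or four cone points has explicit genus one Birkhoff sections, including the formulas for the first return maps. One construction covers all cases. The section is a square or a hexagon in the space of oriented geodesics, with opposite sides glued, and the return map is read from a linear recurrence.
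\end{abstract}

\maketitle

This note is about geodesic flows on compact hyperbolic 2-orbifolds. Its purpose is to give a simpler proof of the results of~\cite{Deh15}.

A \emph{Birkhoff section} for a flow on a closed 3-manifold is a compact surface, bounded by periodic orbits, whose interior is transverse to the flow and which meets every orbit segment of some fixed length. As in~\cite{Deh15}, we allow topological surfaces, and \emph{transverse} means locally the graph of a continuous function in a flow box. We collapse each boundary circle to a point, and so regard the first return map as a homeomorphism of a closed surface. Fried~\cite{Fried} found Birkhoff sections for all transitive Anosov flows and raised the following problem; see~\cite{BST} for its present state.

\begin{ques}[Fried]
If the invariant foliations are orientable, can the section be chosen of genus one?
\end{ques}

For geodesic flows of hyperbolic surfaces, a construction of Birkhoff~\cite{Birkhoff} shows that it can. Dehornoy treated the simplest orbifolds.

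\begin{thm}[\cite{Deh15}]\label{T:A}
The geodesic flow of a hyperbolic sphere with three or four cone points has explicit Birkhoff sections of genus one.
\end{thm}

He also gave a partial answer to a question of Ghys, who asked which return maps arise from geodesic flows. Put $X=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $Y=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, and write $\aut{M}$ for the automorphism of the torus with matrix~$M$.

\begin{thm}[\cite{Deh15}]\label{T:B}
Let $M$ be a positive word in $X$ and $Y$ in which both letters occur, one of them at most four times. Then the geodesic flow of some hyperbolic 2-orbifold has a genus one Birkhoff section with first return map conjugate to~$\aut{M}$.
\end{thm}

Both theorems follow from the next statement, which is the one we prove.

\begin{prop}\label{P:C}
Let $\OO$ be a hyperbolic sphere with $n\in\{3,4\}$ cone points. Number them in any way, and let $p_1,\dots,p_n\ge2$ be their orders. The geodesic flow on $T^1\OO$ has an explicit Birkhoff section of genus one whose first return map is conjugate to
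\[
\aut{X^{p_n+n-6}Y\cdots X^{p_2+n-6}Y\,X^{p_1+n-6}Y}.
\]
\end{prop}

This contains the three parts of the main proposition of~\cite{Deh15}. The two cyclic orderings of three cone points give $X^{p-3}YX^{q-3}YX^{r-3}Y$ and $X^{p-3}YX^{r-3}YX^{q-3}Y$. The six cyclic orderings of four cone points give $X^{p-2}YX^{q-2}YX^{r-2}YX^{s-2}Y$ and its five rearrangements. For the orders $(2,q,r)$, the identity $YX^{-1}Y=X^{-1}YX^{-1}$ shows that the first word is conjugate to $X^{q-4}YX^{r-4}Y$, and then to $X^{r-6}Y$ if $q=3$.

Theorem~\ref{T:A} is immediate. For Theorem~\ref{T:B}, note that $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ conjugates $X$ to $Y$ and $Y$ to $X$. So we may take $M=X^{k_1}Y\cdots X^{k_m}Y$ with $m\le4$ and the $k_i\ge 0$ not all zero. For $m=1,2,3,4$, use respectively the orders $(2,3,k_1+6)$, $(2,k_1+4,k_2+4)$, $(k_i+3)_i$ and $(k_i+2)_i$, all of which are hyperbolic.

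The proof in~\cite{Deh15} treats the orders $(2,q,r)$, $(p,q,r)$ and $(p,q,r,s)$ by three constructions. Each involves several surfaces in $T^1\OO$, an Euler characteristic count, and the tracking of curves along the flow and through isotopies. Genus one sections were later found for all hyperbolic spheres by Hashiguchi and Minakawa~\cite{HM}, and for further orbifolds by Dehornoy~\cite{Deh26}, whose treatment of spheres also splits into cases according to the points of order two. Theorem~\ref{T:B} has been extended to all traces larger than~2 by a surgery theorem of Minakawa; see~\cite{DS} and \cite[Th\'eor\`eme~A.5]{Deh24}. We use none of these results.

Our strategy is to work in the two-dimensional space of oriented geodesics. The support lines of a periodic billiard orbit and of its mirror image enclose a square or a hexagon there, so the genus is visibly one. The return map is a succession of $n$ cut-and-paste moves. Their effect on homology comes from one observation: the support lines of a convex set make one full turn, and at a cone point of order $p$ a full turn becomes $p$ turns. No curve has to be followed along the flow.

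Several ingredients are borrowed. The boundary orbits are those of~\cite{Deh15}, and our section is a version of the surfaces built there. From the same paper come the coding of a geodesic by the regions it visits and the idea of factoring the return map into one companion matrix per cone point. Related factorizations appear in~\cite{DL,Marty}. Lemma~\ref{L:billiard} is the classical unfolding argument for Fagnano's problem. What is new, to our knowledge, is the polygon of Definition~\ref{D:Q} and Lemma~\ref{L:paste}, which replaces the three computations of~\cite{Deh15}.

Besides Poincar\'e's polygon theorem, we quote two standard facts, both also used in~\cite{Deh15}.
\begin{enumerate}
\item[(I)] Two compact orientable hyperbolic 2-orbifolds with the same genus and the same orders have orbit equivalent geodesic flows (\cite{Gromov}; see \cite[Section~2]{Deh26} for orbifolds).
\item[(II)] The first return map on a Birkhoff section of an Anosov flow with orientable foliations is pseudo-Anosov, with an even number of prongs at each singularity (\cite{Fried}; see also \cite[Section~1]{DS}). On a torus the Euler--Poincar\'e formula leaves no singularity, so the map is conjugate to the linear automorphism given by its action on~$H_1$.
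\end{enumerate}

\section{The boundary: a shortest billiard orbit}\label{S:billiard}

Indices are taken modulo~$n$. Let $\Pi\subset\Hy$ be a convex polygon with corners $P_1,\dots,P_n$ in counterclockwise order and angle $\pi/p_i$ at~$P_i$. Let $R_j$ be the reflection in the side $s_j=[P_j,P_{j+1}]$. The $R_j$ generate a group $W$ with fundamental domain~$\Pi$, and we call $\Gamma$ its orientation-preserving subgroup. By (I) we may assume $\OO=\Hy/\Gamma$. The stabilizer of $P_i$ in $W$ is $W_i=\langle R_{i-1},R_i\rangle$, and $\rho_i=R_{i-1}R_i$ is the counterclockwise rotation by $2\pi/p_i$ about~$P_i$.

\begin{lemma}\label{L:billiard}
There are points $A_j\in s_j$ whose convex hull $F$ satisfies one of the following.
\begin{enumerate}
\item[(a)] No $A_j$ is a corner of $\Pi$, and $\partial F$ obeys the law of reflection at each~$A_j$.
\item[(b)] $F$ is an altitude issued from a right angle ($n=3$) or a diagonal joining two right angles ($n=4$), and $A_{i-1}=A_i=P_i$ at each such angle.
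\end{enumerate}
\end{lemma}

\begin{proof}
Minimize $\sum_j d(A_{j-1},A_j)$. If no $A_j$ is a corner, the first variation gives~(a). Otherwise one of $A_{i-1},A_i$ equals $P_i$ for some~$i$, and by the triangle inequality we may move the other one to $P_i$ too.

Let $\alpha$ be the angle at $P_i$ between $s_{i-1}$ and $A_{i-2}$, and $\beta$ the angle between $s_i$ and~$A_{i+1}$. By convexity $\alpha+\beta\le\pi/p_i$, with equality only if $A_{i-2}=A_{i+1}$. The unfolded path from $R_{i-1}A_{i-2}$ through $P_i$ to $R_iA_{i+1}$ makes an angle $\alpha+\pi/p_i+\beta\le2\pi/p_i\le\pi$ on the side of~$\Pi$. If this angle were less than~$\pi$, cutting the corner would decrease the sum. Hence $p_i=2$ and $A_{i-2}=A_{i+1}$. For $n=3$ this point is the foot of the altitude, by minimality. For $n=4$ it is $P_{i+2}$, and the same argument gives $p_{i+2}=2$.
\end{proof}

In both cases $F$ meets $\partial\Pi$ only at the points~$A_j$. The set $\Pi\setminus F$ has one component $K_i$ for each corner $P_i\notin F$, and $K_i$ meets no side of $\Pi$ other than $s_{i-1}$ and~$s_i$.

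A \emph{line} is an oriented geodesic of~$\Hy$, and $\G$ is the space of lines. Let $\Delta\subset\G$ be the set of lines having $F$ in their closed right half-plane. Its boundary $\partial\Delta$ is a circle of support lines of~$F$. We orient this circle, and all its arcs and their images under~$W$, by counterclockwise turning. Note that $R_j\Delta$ is the set of lines having $R_jF$ in their closed \emph{left} half-plane. Put
\[
u_j=\Delta\cap R_j\Delta .
\]

\begin{lemma}\label{L:arcs}
Each $u_j$ is a nondegenerate arc of lines through~$A_j$, whose ends are exchanged by~$R_j$, and $\partial\Delta$ is the concatenation $u_1u_2\cdots u_n$.
\end{lemma}

\begin{proof}
A line of $u_j$ has $A_j$ in both of its closed half-planes, so it is a support line through~$A_j$. If $A_j$ is not a corner of~$\Pi$, the lines of $\Delta$ through $A_j$ form an arc which is symmetric about~$s_j$, by the law of reflection or because $F$ is an altitude. This arc is then~$u_j$. If $A_{i-1}=A_i=P_i$, measure directions at $P_i$ from $s_i$, and let $\beta\in(0,\pi/2)$ be that of~$F$. The lines of $\Delta$ through $P_i$ have directions in $[\beta,\pi+\beta]$, and we find $u_{i-1}=[\beta,\pi-\beta]$ and $u_i=[\pi-\beta,\pi+\beta]$.
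\end{proof}

Let $\ell_j$ be the first line of~$u_j$. It carries the side $e_j=[A_j,A_{j-1}]$ of~$F$, which may be a point, and $R_j\ell_{j+1}=\ell_j$. Therefore the unit vectors tangent to $\ell_j$ along~$e_j$, together with their images under~$R_0$, project to a union $L\subset T^1\OO$ of periodic orbits.

\section{The case of three or four cone points}\label{S:main}

\subsection{A square or a hexagon}

In a Klein model of~$\Hy$, describe a line by its direction $\theta$ and by the signed Euclidean distance $t$ at which it passes to the left of the centre. Then $\G=\R/2\pi\Z\times(-1,1)$. We have $\Delta=\{t\ge h(\theta)\}$ and $R_j\Delta=\{t\le h_j(\theta)\}$ for continuous functions $h$ and~$h_j$. Since $A_j\in F\cap R_jF$, we have $h_j\le h$, with equality exactly along~$u_j$.

\begin{definition}\label{D:Q}
Let $Q_j$ be the closure of $\G\setminus(\Delta\cup R_j\Delta)$. It is a disc, invariant under~$R_j$, whose upper and lower boundaries are
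\[
u_{j+1}\,u_{j+2}\cdots u_{j+n-1}
\qquad\text{and}\qquad
(R_ju_{j+n-1})\cdots(R_ju_{j+2})(R_ju_{j+1}).
\]
Let $\wS_j$ be obtained from $Q_j$ by gluing $u_k$ to $R_ju_k$ by means of $R_jR_k\in\Gamma$, for each $k\neq j$. Let $V_j\subset \wS_j$ be the image of the vertices.
\end{definition}

So $Q_j$ is a square or a hexagon, glued along opposite sides by maps that respect their orientations, and $\wS_j$ is a torus. Along a side $u_k$, the polygon $Q_j$ lies outside $\Delta$, while its neighbour $R_kR_jQ_j=R_kQ_j$ lies outside $R_k\Delta$. They are thus on opposite sides of~$u_k$, and $\wS_j\setminus V_j$ is locally modelled on~$\G$.

\subsection{The Birkhoff section}

Let $D_j$ be the set of lines of $Q_j$ having $A_j$ in their closed right half-plane. These lines meet~$F$, and $Q_j=D_j\cup R_jD_j$. We place only the torus $\wS_0$ in~$T^1\OO$, by choosing a point on each of its lines.

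\begin{definition}\label{D:section}
Let $g\in D_0$ be other than a vertex of~$Q_0$, and let $[y,z]=g\cap F$. Let $x(g)$ be the point dividing this chord in the ratio $|A_0y|:|A_0z|$ of Euclidean lengths in a fixed Klein model. Put $x(R_0g)=R_0x(g)$. For $g\in Q_0$ not a vertex, let $\iota(g)\in T^1\OO$ be the class of the unit vector tangent to $g$ at~$x(g)$. We call $\Sigma$ the closure of the image of~$\iota$.
\end{definition}

Thus $x(g)=A_0$ if $g$ passes through~$A_0$, and otherwise $x(g)$ lies on the bisector of the angle~$yA_0z$.

\begin{lemma}\label{L:surface}
The set $\Sigma$ is a compact surface with boundary~$L$. Its interior is transverse to the flow, and $\iota$ identifies it with $\wS_0\setminus V_0$.
\end{lemma}

\begin{proof}
\emph{Transversality.} The chord depends continuously on $g\in D_0$, except at lines containing a side of~$F$. If such a line is not a vertex of~$Q_0$, it passes through $A_0$ with $F$ on its left, and as $g$ approaches it one end of the chord tends to~$A_0$. Since $|A_0x(g)|\le2\min(|A_0y|,|A_0z|)$, the map $x$ is continuous there too. On $u_k$ we have $x=A_k$, which is compatible with the gluing. So $\iota$ is defined on $\wS_0\setminus V_0$, and it is locally the graph of a continuous function over an open subset of~$\G$.

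\emph{Injectivity.} As $\Pi\cup R_0\Pi$ is a fundamental domain for~$\Gamma$, the map $\iota$ is injective and avoids $L$ away from the fibres of the points~$A_k$. It reaches these fibres only on the sides of $Q_0$ and on the lines through~$A_0$. Now $L$ cuts the fibre of $A_k$ in $T^1\OO$ into two open arcs. One is given by~$u_k$. If $A_k=A_{k'}$ is a corner of~$\Pi$, the other is given by~$u_{k'}$. Hence the sides $u_k$, $k\ne0$, map injectively onto distinct arcs. The lines through $A_0$ that are interior to $Q_0$ map injectively onto one further arc: they form the complement of $u_0$ among the lines through $A_0$ if $A_0$ is not a corner, and the image of the interior of $u_0$ under the half-turn about $A_0$ if it is.

\emph{Boundary.} Blow up each vertex of $Q_0$ into its arc of directions of approach. When $g\in D_0$ tends to $\ell_k$ in a given direction, its chord tends to a subsegment of~$e_k$. As the direction varies, the ends of this subsegment move monotonically in the same sense, and the limit of $x(g)$ runs monotonically once along~$e_k$. The same holds for $R_0D_0$ and~$R_0e_k$. So $\iota$ extends continuously to the blown-up surface, and maps its boundary monotonically once onto~$L$.
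\end{proof}

Call a line \emph{generic} if it avoids the $W$-orbits of all the~$A_j$. Generic lines are dense. A \emph{passage} of a generic line $g$ is a pair $(w,j)$, with $w\in W$, such that $w^{-1}g\in D_j$. This means that $w^{-1}g$ crosses $F$ and has $A_j$ on its right. Exactly one of $w$ and $wR_j$ belongs to~$\Gamma$. Calling it~$\gamma$, we attach to the passage the point $\gamma^{-1}g$ of~$Q_j$. The passages $(w,0)$ correspond exactly to the intersections with $\Sigma$ of the orbit defined by~$g$, and the intersection takes place in the tile~$wF$.

\begin{lemma}\label{L:passages}
The passages of a generic line can be arranged in a bi-infinite sequence, compatible with the order in which it crosses the tiles, so that each $(w,i-1)$ is followed by some $(w',i)$ with $w'\in wW_i$. Moreover $\Sigma$ is a Birkhoff section.
\end{lemma}

\begin{proof}
If $w^{-1}g$ crosses $F$ from $K_a$ to~$K_b$, the points $A_j$ on its right are $A_a,A_{a+1},\dots,A_{b-1}$, and there is at least one. List the corresponding passages in this order. The line $g$ then enters $wW_bK_b$, which is a bounded component of the complement of the tiles. It leaves this component through a tile $w'F$ with $w'\in wW_b$, and $w'^{-1}g$ crosses $F$ coming from~$K_b$. So $(w,b-1)$ is followed by $(w',b)$.

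In particular $g$ meets a new tile after a uniformly bounded time, and any $n$ consecutive tiles contain a passage $(w,0)$. So generic orbits meet $\Sigma$ within a uniformly bounded time. As $\Sigma$ is compact, all orbits do.
\end{proof}

The proof of Lemma~\ref{L:surface} also shows that $\Sigma$ remains transverse to the flow when $L$ is blown up, being a graph over the blown-up polygon. As usual, it can therefore be made smooth by sliding along the orbits, which does not change the return map. So (II) applies to it.

\subsection{First return maps}

We regard the sides $u_k$, $k\ne j$, as elements of $H_1(\wS_j,V_j)$, with integer coefficients.

\begin{lemma}\label{L:paste}
There is a homeomorphism $\phi_i:(\wS_{i-1},V_{i-1})\to(\wS_i,V_i)$ that sends each line of $Q_{i-1}$ to any of its $\langle\rho_i\rangle$-translates lying in~$Q_i$. It sends $u_k$ to $u_k$ for $k\neq i-1,i$, and in $H_1(\wS_i,V_i)$ we have
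\begin{equation}\label{E:turn}
\phi_i(u_i)+u_{i+1}+\dots+u_{i+n-1}=p_i\,(u_{i+1}+\dots+u_{i+n-2}).
\end{equation}
\end{lemma}

\begin{proof}
Centre the Klein model at~$P_i$, so that $\rho=\rho_i$ acts on $\G$ by adding $2\pi/p_i$ to~$\theta$. The path $c=u_{i+1}\cdots u_{i+n-2}$ goes from $\ell_{i+1}$ to $\ell_{i-1}=\rho\,\ell_{i+1}$. It turns by less than~$2\pi$, hence by exactly $2\pi/p_i$. So its $p_i$ translates under $\langle\rho\rangle$ form a closed curve~$C$, which is a graph over the $\theta$-circle. The same is true of $C'=R_iC=R_{i-1}C$.

Since $R_iu_{i-1}=\rho^{-1}u_{i-1}$ and $R_{i-1}u_i=\rho u_i$, the oriented boundaries of our two polygons are
\[
\partial Q_i=(\rho^{-1}u_{i-1}+R_ic)-(c+u_{i-1}),
\qquad
\partial Q_{i-1}=(R_{i-1}c+\rho u_i)-(u_i+c).
\]
Let $Q$ be either of them. Summing over the translates gives $\sum_k\partial(\rho^kQ)=C'-C$. So the number of translates containing a point off these arcs is the winding number of $C'-C$ about that point. Therefore $C'$ lies below~$C$, and the $\rho^kQ$ cover the region $B$ between $C'$ and $C$ with disjoint interiors. The curves $C$ and $C'$ do not touch, because the interior of $Q$ spans an interval of directions longer than $2\pi/p_i$. Thus $B$ is a closed annulus.

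Glue the $p_i$ translates of $Q$ cyclically along the arcs that cancelled in the sum. The resulting annulus maps to $B$ with degree one, by a local homeomorphism on the interior and by a bijection on the boundary, hence by a homeomorphism. So $B/\langle\rho\rangle$ is $Q$ with one pair of opposite sides glued as in Definition~\ref{D:Q}.

The remaining gluings attach $u_k\subset C$ to $C'$, for $k\ne i-1,i$. They are given by $R_iR_k$ for $Q_i$ and by $R_{i-1}R_k=\rho R_iR_k$ for~$Q_{i-1}$, so they agree modulo~$\rho$. Hence $\wS_{i-1}$ and $\wS_i$ are the same quotient of~$B$, with the same vertices. This defines~$\phi_i$.

Finally, the loop $\partial\Delta=u_i\,c\,u_{i+n-1}$ lies in $Q_{i-1}\cup Q_i\subset B$. It is a graph over the $\theta$-circle, so it is homotopic in $B$ to~$C$, and $C$ projects to $p_i$ times~$c$. This is~\eqref{E:turn}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:C}]
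By Lemmas~\ref{L:surface} and~\ref{L:passages}, $\Sigma$ is a Birkhoff section of genus one. Consider two consecutive passages $(w,i-1)$ and $(w',i)$ of a generic line. The corresponding elements of $\Gamma$ both lie in~$wW_i$, so the attached points of $Q_{i-1}$ and $Q_i$ differ by a power of~$\rho_i$. Hence the first return map $f$ agrees with $\phi_n\circ\dots\circ\phi_1$ at generic points, and everywhere by continuity.

Identify each $\wS_j$, $j\ge0$, with $\wS_0$ by means of $\phi_j\circ\dots\circ\phi_1$. For an integer $k\ge1$, let $a_k\in H_1(\wS_0,V_0)$ be the class of the side $u_k$ of~$\wS_j$, for any integer $j\ge 0$ with $j<k<j+n$. By Lemma~\ref{L:paste} the choice of $j$ does not matter, and $f_*a_{k+n}=a_k$. Put $c_i=a_{i+1}+\dots+a_{i+n-2}$. Then \eqref{E:turn} reads
\begin{equation}\label{E:rec}
a_i+a_{i+1}+\dots+a_{i+n-1}=p_i\,c_i .
\end{equation}
The left side is $c_{i-1}+c_i+c_{i+1}$ if $n=3$, and $c_{i-1}+c_{i+1}$ if $n=4$. In both cases
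\[
c_{i-1}+c_{i+1}=m_i\,c_i,\qquad\text{where } m_i=p_i+n-4 .
\]
The classes $c_0,c_1$ are $a_1,a_2$ for the square and $a_1+a_2,\ a_2+a_3$ for the hexagon, so they form a basis of $H_1(\wS_0)\subset H_1(\wS_0,V_0)$.

With $N(m)=\left(\begin{smallmatrix}0&-1\\1&m\end{smallmatrix}\right)$, the recurrence says that $(c_i,c_{i-1})=(c_{i+1},c_i)N(m_i)$. Since $f_*$ sends $(c_{n+1},c_n)$ to $(c_1,c_0)$, its matrix in the basis $(c_{n+1},c_n)$ is $N(m_n)\cdots N(m_1)$. Now $N(m)=X^{-1}YX^{m-1}$, so this product is conjugate to $X^{m_n-2}Y\cdots X^{m_1-2}Y$. We conclude by~(II).
\end{proof}

\section{Further questions}

The hypothesis $n\le4$ was needed only to recognize the torus and to rewrite~\eqref{E:rec} as a three-term recurrence. For $n\ge5$, case (a) of Lemma~\ref{L:billiard} always holds, and $Q_j$ is a $(2n-2)$-gon with opposite sides glued. The same proof then gives a section of genus $\lfloor(n-1)/2\rfloor$, as announced in~\cite{Deh15}, and \eqref{E:rec} gives the action of its return map on homology. The genus one sections of~\cite{HM,Deh26} for such spheres are therefore different from ours.

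\begin{question}
For a sphere with five or more cone points, can a genus one section be described by a single polygon of lines, so that its return map follows from a relation like~\eqref{E:turn}?
\end{question}

\end{document}
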